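# Zeros of the Potts Model Partition Function at Fixed Large $q$: A Sharp Circle Theorem for Regular Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate all complex-temperature zeros of the $q$-state Potts model partition function for large $q$, with no relation imposed between $q$ and the size of the system. Consider a periodic section, with $n$ vertices and edge set $E$, of a lattice of dimension $d\ge2$ and coordination number $\kappa$. Let $\lambda$ be the least number of edges leaving a finite set of two or more vertices. If $\lambda>\kappa$ and $q\ge q_0$, every zero in the coupling $K$ satisfies $|\mathrm{Re}\,K-\frac{n-1}{|E|}\ln q|\le Cq^{1-\lambda/\kappa}$. The exponent is optimal for every such lattice. If $\lambda\le\kappa$, the large-$q$ circle law fails. Exactly ten of the eleven Archimedean lattices obey the law; on the eleventh the zeros accumulate on a lemniscate. The bound extends to edge-dependent couplings, and to regular graphs with no lattice structure that satisfy a Peierls condition.

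## I. INTRODUCTION

This paper concerns the complex-temperature zeros of the Potts model [1] when the number of states $q$ is large but finite. Let $G=(V,E)$ be a connected graph with $n$ vertices. Give each edge $e$ a coupling $K_e$, and put $a_e=\mathrm e^{K_e}=1+v_e$. The partition function and its cluster representation [2] are

$$Z=\sum_{\sigma}\exp\Big(\sum_{e=uu'}K_e\,\delta_{\sigma_u\sigma_{u'}}\Big)=\sum_{A\subseteq E}q^{k(A)}v^A. \tag{1.1}$$

Here $k(A)$ is the number of components, or clusters, of $(V,A)$, and $v^A=\prod_{e\in A}v_e$. The second form defines $Z$ for real $q>1$. For coordination number $\kappa$ we use the variables

$$x=v\,q^{-2/\kappa},\qquad z=a\,q^{-2/\kappa}=x+q^{-2/\kappa}. \tag{1.2}$$

We begin with earlier work. Chen, Hu and Wu [3] conjectured that the square-lattice zeros with $\mathrm{Re}\,x>0$ lie on $|x|=1$. Wu and collaborators [4] obtained this circle at $q=\infty$ on Cartesian lattices with special boundary conditions. Chang and Shrock [5] argued that the zeros approach $|x|=1$ on every regular lattice with $d\ge2$. They kept the first and last terms of (1.1), which required

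$$q\gg|E|^{\kappa/2},\qquad q\gg|E|^{\kappa/(\kappa-2)},\qquad \ln q\ll |E|. \tag{1.3}$$

Their argument therefore does not reach the thermodynamic limit at any fixed $q$. For lattices of large degree they also proposed the shifted circle given by $q(1+v)^{|E|}+q^n=0$.

Several rigorous results hold at fixed $q$. Biskup, Borgs, Chayes, Kleinwaks and Kotecký [6] locate zeros with exponential precision for periodic models on $\mathbb Z^d$ that have a Pirogov–Sinai contour representation, and they name the large-$q$ Potts transition as an application. Where its hypotheses are verified, that theory is finer than an annulus bound, but it does not say which lattices obey the circle law. The zero-free regions of [7] hold on all bounded-degree graphs and stop at a power of $q$ below $q^{2/\kappa}$. Expansions covering all real temperatures are known on $\mathbb Z^d$ [8] and on strong expanders [9]. Under weaker expansion and for large degree, Carlson et al. [10] cover real $K$ outside a window $(1\pm\epsilon)K_o$ around the order–disorder threshold $K_o$.

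Here we prove a circle theorem that needs none of the conditions (1.3). We find the exact order of its error and a necessary and sufficient condition on the lattice for it to hold. The theorem uses only two properties of the edge cuts of $G$, and assumes no periodicity, embedding or expansion. Section II treats general graphs and Section III treats lattices.

## II. GENERAL RESULTS FOR LARGE $q$

### A. Statements

Let $G$ be simple, connected and $\kappa$-regular, with $\kappa\ge3$ and $n\ge2\kappa$. For $U\subseteq V$, let $E(U)$ be the set of edges inside $U$, and $\partial U$ the cut consisting of the edges that leave $U$. The cut is *minimal* if $U$ and $V\setminus U$ are both nonempty and connected. The cut around a single vertex is a *star*. Define

$$\lambda=\min\{|\partial U|:\ 2\le|U|\le n-2\}\le 2\kappa-2,$$

$$t=q^{-1/\kappa},\qquad \tau=q^{1-\lambda/\kappa},\qquad \rho=q^{-1/|E|}.$$

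We assume the following Peierls condition, with a constant $D\ge1$. Section III verifies it for all lattices with $d\ge2$.

**(P)** For every $m$, each edge belongs to at most $D^m$ minimal cuts with $m$ edges.

**Theorem 1.** *There are $C$ and $q_0$, depending only on $\kappa$ and $D$, with the following property. If $G$ satisfies* (P), *$\lambda>\kappa$ and $q\ge q_0$, then $Z\ne0$ whenever*

*(i) $|z_e|\le\rho\,\mathrm e^{-C\tau}$ for all $e$, or*

*(ii) $|z_e|\ge\rho\,\mathrm e^{C\tau}$ for all $e$.*

*In particular, for equal couplings every zero satisfies*

$$\Big|\mathrm{Re}\,K-\frac{n-1}{|E|}\ln q\Big|\le C\,q^{1-\lambda/\kappa}. \tag{2.1}$$

**Theorem 2.** *Let $G$ satisfy* (P), *with any value of $\lambda$. Suppose that $G$ contains at least $c_0n$ disjoint connected sets $U$ with $2\le|U|\le m_0$ and $|\partial U|=\lambda$. For equal couplings and $q\ge q_0$, the zeros $z_j$ satisfy*

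$$\max_j\big|\ln|z_j|\big|\ \ge\ c\min(1,\tau)-C\Big(\frac1q+\frac{\ln q}{n}\Big), \tag{2.2}$$

*where $c>0$, $C$ and $q_0$ depend only on $\kappa,D,c_0,m_0$.*

### B. Contours and polymers

For $B\subseteq E$, let $H_B$ be the multigraph obtained by contracting all edges outside $B$. Its vertices are the clusters of $E\setminus B$, and its edge set is $B$. Put

$$f(B)=q^{k(E\setminus B)-1}.$$

The *blocks* of $B$ are the edge sets of the blocks of $H_B$, each loop being a block by itself. We use three standard facts.

* **(F1)** If $X$ is a union of blocks of $B$, then $f(B')=f(B'\cap X)f(B'\setminus X)$ for all $B'\subseteq B$. This holds because the rank function of a graph is additive over its blocks.
* **(F2)** For $Y$ disjoint from $X$, the ratio $f(X\cup Y)/f(Y)$ is nondecreasing in $Y$. This is submodularity of the rank.
* **(F3)** A minimal cut of $G$ contained in $B$ lies in one block of $B$.

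Call $S$ a *contour* if $H_S$ is loopless, has at least two vertices, and has no cut vertex. Every block other than a loop is a contour. The vertices of $H_S$, viewed as subsets of $V$, are the *cells* of $S$. The boundary of each cell is a minimal cut, and $\sum_{\text{cells}}|\partial U|=2|S|$.

We count objects by a device familiar from the enumeration of lattice animals [11]. We describe a random procedure, which may stop without output, and use the fact that its output probabilities sum to at most one.

**Lemma 1.** *Let $g(U)\ge0$ be defined on the sets $U$ whose boundary is a minimal cut. Suppose that $\sum_{U\ni u,\ U\not\ni u'}g(U)\le1$ for each oriented edge $(u,u')$. Then, for every set $U_0$ and every edge $e$,*

$$\sum_{S:\ U_0\text{ a cell of }S}\ \prod_{\text{cells }U\ne U_0}g(U)\le1,\qquad \sum_{S\ni e}\ \prod_{\text{cells }U}g(U)\le1 .$$

*Proof.* Start with $U_0$. While the chosen sets do not cover $V$, take the first edge, in a fixed order, that joins an uncovered vertex $u$ to a covered vertex $u'$. Choose a set $U$ containing $u$ but not $u'$ with probability $g(U)$. This produces the cells of $S$ with the probability that appears in the first sum. The second bound follows by summing over the cell that contains one end of $e$. ∎

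By (P) we may take $g(U)=(2D)^{-|\partial U|}$. With $D_1=4D^2$ this gives

$$\sum_{S\ni e}D_1^{-|S|}\le1. \tag{2.3}$$

We also use the Kotecký–Preiss theorem [12]. Take finitely many polymers $\gamma$, each with a nonempty support in $V$ and a complex weight $\zeta(\gamma)$. Let $\Xi$ be the sum of $\prod\zeta$ over all families with disjoint supports. If a function $h\ge0$ satisfies

$$\sum_{\gamma'\text{ meeting }\gamma}|\zeta(\gamma')|\,\mathrm e^{h(\gamma')}\le h(\gamma)\quad\text{for all }\gamma, \tag{2.4}$$

then $\Xi\ne0$ and $\big|\ln|\Xi|\big|\le\sum_\gamma|\zeta(\gamma)|\mathrm e^{h(\gamma)}$.

In Sections II C and II D we assume $\lambda>\kappa$, and we take $q$ large in terms of $\kappa$ and $D$ only. Every nonempty cut, and hence every contour, then has at least $\kappa$ edges. Since $|E|\ge\kappa^2$,

$$t^{\kappa-2}\le\tau\le t,\qquad \rho^{-1}\le t^{-1/\kappa}. \tag{2.5}$$

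### C. The interior of the circle

We prove Theorem 1(i). Put $C_1=18D_1$ and $\delta=3C_1^{2\kappa}\tau$, so that $\delta\le1/3$ for large $q$. Assume $|z_e|\le\rho\,\mathrm e^{-5\delta}$ for all $e$.

As in [7], $Z/q^n$ is a polymer partition function. The polymers are the connected sets $U$ with $|U|\ge2$, and

$$\zeta(U)=q^{1-|U|}\sum_{A\subseteq E(U):\ (U,A)\text{ connected}}v^A .$$

Substitute $v_e=a_e-1$ and consider the coefficient of $a^F$ in this sum, for $F\subseteq E(U)$. Put $N=E(U)\setminus F$. If an edge of $N$ has both ends in one component of $(U,F)$, the coefficient vanishes, because adding or removing that edge reverses the sign. Otherwise we call $F$ *admissible*, and the coefficient has modulus at most $2^{|N|}$.

For admissible $F$, put $B=N\cup\partial U$. Then $H_B$ is loopless, so the blocks $S_i$ of $B$ are contours. Since $\kappa|U|=2|F|+2|N|+|\partial U|$,

$$|\zeta(U)|\le\sum_{F\text{ admissible}}q\,(2t)^{|B|}\,|z^F|. \tag{2.6}$$

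Define

$$\mu(U)=\sum_{F\text{ admissible}}(1-\delta)^{|F|}\prod_i\big[\delta\,(3D_1)^{-|S_i|}\big].$$

We claim that, for each vertex $u$ and each neighbor $u'$,

$$\sum_{U\ni u}\mu(U)\le1,\qquad \sum_{U\ni u,\ U\not\ni u'}\mu(U)\le\delta. \tag{2.7}$$

To see this, start with $u$ known to be in $U$. Repeatedly take the first unrevealed edge $e$ that has an end known to be in $U$, and do one of two things.

* With probability $1-\delta$, put $e$ in $F$ and put both of its ends in $U$.
* With probability $\delta(3D_1)^{-|S|}$, reveal a contour $S\ni e$ as a block of $B$, together with one of the $3^{|S|}$ specifications of which ends of its edges lie in $U$.

By (2.3) these probabilities sum to at most one. Since $U$ is connected, the procedure reveals $(U,F)$ completely, with probability equal to the corresponding term of $\mu(U)$. This proves the first bound. For the second, examine $uu'$ first; the first step must then be of the second kind.

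Call $U$ *ordinary* if $V\setminus U$ contains an edge, and *exceptional* otherwise. By (2.5), for large $q$,

$$(C_1t/\rho)^m\le\delta\qquad\text{for all }m\ge\kappa. \tag{2.8}$$

*Ordinary polymers.* Put $h(U)=1+\kappa\delta|U|$, and note that $h(U)\le1+2\delta(|F|+|B|)$. From (2.6), $\rho\le1$ and $\mathrm e^{-2\delta}\le1-\delta$ we get

$$|\zeta(U)|\,\mathrm e^{h(U)}\le 3q\sum_F(1-\delta)^{|F|}(6t)^{|B|}.$$

The ratio of a term on the right to the corresponding term of $\mu(U)$ is $3q\prod_i[(C_1t)^{|S_i|}/\delta]$.

Some component of $G-U$ has at least two vertices. Its boundary is a minimal cut with at least $\lambda$ edges, so by (F3) some $S_i$ has at least $\lambda$ edges. That factor, multiplied by $3q$, is at most $3C_1^{2\kappa}\tau/\delta=1$. The other factors are at most one by (2.8). Hence

$$|\zeta(U)|\,\mathrm e^{h(U)}\le\mu(U).$$

A polymer $U'$ that meets $U$ either contains $U$, or contains exactly one end of some edge of $E(U)$. By (2.7), the two cases contribute at most $1$ and $\kappa|U|\delta$ to (2.4). So (2.4) holds for the ordinary polymers. Each of them has a boundary edge, so (2.7) also shows that their partition function satisfies

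$$|\Xi|\ge \mathrm e^{-2\delta|E|}.$$

*Exceptional polymers.* Such a polymer meets every other polymer, so $Z/q^n=\Xi+\sum_{\text{exceptional}}\zeta(U)$. Here $|F|+|B|=|E|$, and so $q\rho^{|F|}=\rho^{-|B|}$. By (2.6) and (2.8),

$$|\zeta(U)|\le \mathrm e^{-3\delta|E|}\sum_F(1-\delta)^{|F|}(6t/\rho)^{|B|}\le \mathrm e^{-3\delta|E|}\mu(U).$$

An exceptional set contains at least one end of any fixed edge. By (2.7), the total of $\mu$ over these sets is therefore at most $1+\delta$. Thus

$$|Z|/q^n\ge \mathrm e^{-2\delta|E|}-(1+\delta)\,\mathrm e^{-3\delta|E|}>0 .\qquad∎$$

### D. The exterior of the circle

Put $p_e=1/a_e$. Writing $B=E\setminus A$ in (1.1) gives $Z=q\,a^EW$, where

$$W=\sum_Bf(B)\,p^B(1-p)^{E\setminus B}=\sum_{T\subseteq E}\hat f(T)\,p^T,\qquad \hat f(T)=\sum_{B\subseteq T}(-1)^{|T\setminus B|}f(B).$$

The function $\hat f$ inherits the factorization (F1). It follows that $\hat f(T')=0$ whenever $T'\subseteq T$ contains a loop of $H_T$.

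The difficulty is that distant pieces of $T$ may jointly separate $G$, so their weights do not factorize. We bound this interaction through its cumulants. The bound depends only on the boundaries of the disordered regions, and not on their volumes.

For disjoint edge sets $B_1,\dots,B_r$, write $B_I=\bigcup_{i\in I}B_i$. For a function $\phi$ with $\phi(\emptyset)=1$, the cumulant is

$$\phi^c(B_1,\dots,B_r)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{I\in\mathcal P}\phi(B_I), \tag{2.9}$$

where $\mathcal P$ runs over the partitions of $\{1,\dots,r\}$. Equivalently, it is the coefficient of $y_1\cdots y_r$ in $\ln\sum_I\phi(B_I)y^I$, for commuting variables with $y_i^2=0$. It vanishes if $\phi$ factorizes over a splitting of the indices into two nonempty groups.

A vertex is *isolated* by $B$ if all its edges lie in $B$. A *port* of $B$ is a pair $(u,e)$ in which $e\in B$ and $u$ is an end of $e$ not isolated by $B$. Let $\beta(B)$ be the number of ports. It is additive over vertex-disjoint sets, and it is positive unless $B$ is $\emptyset$ or $E$.

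**Lemma 2.** *If $B_1,\dots,B_r$ are vertex-disjoint with union $B$, then*

$$|f^c(B_1,\dots,B_r)|\le C_2^{\beta(B)}f(B),\qquad C_2=32D^2 .$$

*Proof.* The case $r=1$ is trivial. If $r\ge2$ and some $B_i$ is empty, the cumulant vanishes. So assume that every $B_i$ has a port, which gives $r\le\beta(B)$. Abbreviate $f(I)=f(B_I)$ and $\beta(I)=\beta(B_I)$.

*Step 1: an expansion.* We use a recursion of Kirkwood–Salsburg type, as is done for lattice gases with many-body forces [13]. For disjoint $I$ and $J$ put

$$c(I,J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\frac{f(I\cup J')}{f(J')},\qquad \mathcal R(I)=\sum_{I'\supseteq I}f(I')\,y^{I'}.$$

Möbius inversion gives $f(I\cup J)=f(J)\sum_{J'\subseteq J}c(I,J')$. Hence

$$\mathcal R(I)=y^I\sum_{J\cap I=\emptyset}c(I,J)\,\mathcal R(J).$$

Also $y_1\partial_{y_1}\ln\mathcal R(\emptyset)=\mathcal R(\{1\})/\mathcal R(\emptyset)$. Iterating the recursion until $J=\emptyset$, we obtain

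$$f^c(B_1,\dots,B_r)=\sum c(I_0,I_1)\,c(I_1,I_2)\cdots c(I_s,\emptyset). \tag{2.10}$$

The sum runs over ordered partitions $(I_0,\dots,I_s)$ of $\{1,\dots,r\}$ into nonempty sets, with $I_0=\{1\}$.

*Step 2: the size of a term.* By (F2),

$$|c(I_i,I_{i+1})|\le2^{|I_{i+1}|}\,\frac{f(I_i\cup\dots\cup I_s)}{f(I_{i+1}\cup\dots\cup I_s)} .$$

The product telescopes, so each term of (2.10) has modulus at most $2^rf(B)$.

*Step 3: the number of nonzero terms.* Fix $I\ne\emptyset$, suppose $c(I,J)\neq0$, and put $B'=B_{I\cup J}$. Take a vertex of $H_{B'}$ that contains at least two vertices of $G$, and a non-loop block at that vertex. Call the set of edges of that block at that vertex a *link*. Links are minimal cuts. Each port whose edge is not a loop determines one link, and the total size of the links is at most $\beta(B')$.

Join two indices of $I\cup J$ when a link meets both of their edge sets, and consider the resulting connected classes. Two edges of a block that meet in $H_{B'}$ either share a link or share a vertex of $G$. In the second case they lie in the same $B_i$. So $B_{J_0}$ is a union of blocks for each class $J_0$.

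If a class $J_0$ were contained in $J$, then by (F1) the ratio $f(I\cup J')/f(J')$ would not depend on $J'\cap J_0$. This would force $c(I,J)=0$. Thus every class meets $I$.

We can now encode $J$. Declare the indices in $I$ active, and process the ports of the active sets one at a time in a fixed order. At each port write down its link, or write a blank if it has no link or the link has already been written. Activate every index whose edge set meets a written link. The final active set is $I\cup J$, so the record determines $J$.

At a port $(u,e)$, give the blank probability $\frac12$, and give each minimal cut $\Pi\ni e$ probability $\frac12(2D)^{-|\Pi|}$. This is allowed by (P). The record of $J$ then has probability at least $(4D)^{-\beta(B')}$, and so

$$\sum_{J:\ c(I,J)\ne0}(4D)^{-\beta(I)-\beta(J)}\le1 .$$

Treat these numbers as transition probabilities of a chain that starts at $I_0$ and stops at $\emptyset$. Each nonzero term of (2.10) gives a trajectory of probability at least $(4D)^{-2\beta(B)}$. Hence there are at most $(4D)^{2\beta(B)}$ such terms. With Step 2 this proves the lemma. ∎

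For a nonempty edge set $T$ with connected components $T_1,\dots,T_r$, put

$$\zeta(T)=p^T\hat f^c(T_1,\dots,T_r).$$

By the moment–cumulant formula, $W$ is the partition function of these polymers. The support of $T$ is the set $V(T)$ of ends of its edges.

The weight $\zeta(T)$ vanishes if $H_T$ has a loop, since every term of (2.9) then has a zero factor. It also vanishes if the blocks of $T$ split into two nonempty vertex-disjoint groups, by factorization. We may therefore keep only those $T$ whose blocks are contours forming a connected family under the sharing of vertices.

**Lemma 3.** *With $C_3=(2C_2)^{2\kappa}$,*

$$|\hat f^c(T_1,\dots,T_r)|\le(2C_2)^{\beta(T)}(1+C_3/q)^{|T|}f(T).$$

*Proof.* By (2.9),

$$\hat f^c(T_1,\dots,T_r)=\sum_{B\subseteq T}(-1)^{|T\setminus B|}f^c(B\cap T_1,\dots,B\cap T_r).$$

By Lemma 2 it suffices to bound $\sum_{B\subseteq T}C_2^{\beta(B)}f(B)$.

For each $B$ choose a maximal forest $N_0\subseteq T\setminus B$ in $H_T$. Then $f(B)=q^{-|N_0|}f(T)$. If an edge of $T\setminus B$ has an end isolated by $T$, that end lies in $V(N_0)$. So each edge of $T\setminus B$ either carries a port of $T$ or touches $V(N_0)$.

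It follows that at most $2^{\beta(T)+2\kappa|N_0|}$ sets $B$ correspond to a given $N_0$. Each of them has $\beta(B)\le\beta(T)+2\kappa|N_0|$. Summing over $N_0\subseteq T$ gives the claim. ∎

*Proof of Theorem 1(ii).* Put

$$C_4=2(2C_2D)^{2\kappa},\qquad M=\kappa(4C_4+3),\qquad \epsilon=(5+2C_4+M)\tau,$$

and assume $|z_e|\ge\rho\,\mathrm e^{\epsilon}$ for all $e$. For a contour $S$ define

$$\omega(S)=(2C_2)^{\beta(S)}f(S)\,\big(t^2\rho^{-1}\mathrm e^{\tau-\epsilon}\big)^{|S|}.$$

For large $q$ we have $1+C_3/q\le \mathrm e^\tau$. A port of $T$ is also a port of the block containing its edge. Lemma 3 and (F1) therefore give

$$|\zeta(T)|\le\prod_{\text{blocks }S\text{ of }T}\omega(S).$$

Define

$$g(U)=\begin{cases}\mathrm e^{-2C_4\tau},&|U|=1,\\ q\,(2C_2t)^{|\partial U|},&2\le|U|\le n-2,\\ 0,&|U|=n-1.\end{cases}$$

For a given oriented edge, the sets of the middle kind contribute at most $q\sum_{m\ge\lambda}(2C_2Dt)^m\le C_4\tau$. For large $q$ we have $\mathrm e^{-2C_4\tau}+C_4\tau\le1$, so Lemma 1 applies to $g$.

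A contour that is not a star has no cell of size $n-1$. For such a contour we use $|V(S)|\le2|S|$ and $\beta(S)=\sum_{\text{cells},\,|U|\ge2}|\partial U|$ to obtain

$$\omega(S)\,\mathrm e^{2\tau|V(S)|}\le q^{|S|/|E|-1}\,\mathrm e^{-M\tau|S|}\prod_{\text{cells }U}g(U). \tag{2.11}$$

For a star, the left side is at most $(2C_2)^\kappa q^{\kappa/|E|-1}$.

Call $S$ *small* if $|S|\le|E|/\kappa$, and *large* otherwise. Stars are small. By Lemma 1, (2.11) and (2.5), for each vertex $u$ and large $q$,

$$\sum_{S\text{ small},\ u\in V(S)}\omega(S)\,\mathrm e^{2\tau|V(S)|}\le\kappa\big[1+2(2C_2)^\kappa\big]q^{1/\kappa-1}\le\frac\tau2 . \tag{2.12}$$

Let $\Theta_j$ be the maximum over $u$ of the sum of $\prod\omega(S)\mathrm e^{\tau|V(S)|}$ over connected families of at most $j$ small contours that cover $u$. Remove from such a family the contours containing $u$. The remaining connected subfamilies are attached at distinct vertices of the removed contours. Hence

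$$1+\Theta_{j+1}\le\max_u\prod_{S\text{ small},\ u\in V(S)}\Big[1+\omega(S)\,\mathrm e^{\tau|V(S)|}(1+\Theta_j)^{|V(S)|}\Big].$$

Starting from $\Theta_0=0$, induction and (2.12) give $1+\Theta_j\le \mathrm e^{\tau/2}$, so $\Theta_j\le\tau$. Thus the polymers made of small contours satisfy (2.4) with $h(T)=\tau|V(T)|$. Writing $Y=\tau|E|$, their partition function obeys

$$\mathrm e^{-Y}\le|\Xi|\le \mathrm e^{Y}.$$

It remains to bound the terms of $W$ that contain a large contour. The contour $S=E$ can only occur alone, and (2.11) gives $\omega(E)\le \mathrm e^{-MY}$. Every other large contour has a cell with $2\le|U|\le n-2$. Summing over that cell and applying the first bound of Lemma 1,

$$\Sigma:=\sum_{S\ne E\text{ large}}\omega(S)\le2C_4Y\,\mathrm e^{-MY/\kappa}.$$

A family of disjoint polymers is determined by its set of contours, and $\sum_{S\text{ small}}\omega(S)\le Y$ by (2.12). Therefore

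$$|W-\Xi|\le \mathrm e^{-MY}+\Sigma\,\mathrm e^{\Sigma+Y}\le \mathrm e^{-MY/\kappa}\big(1+2C_4Y\mathrm e^{(2C_4+1)Y}\big)\le \mathrm e^{-2Y}.$$

We conclude that

$$0<|W|\le2\,\mathrm e^{\tau|E|}. \tag{2.13}$$

This completes the proof of Theorem 1. ∎

### E. Optimality

We prove Theorem 2. Let $\Delta=\max_j|\ln|z_j||$. We may assume $\Delta\le1/2$. For equal couplings,

$$Z(z)=q^{n+1}\prod_j(z-z_j).$$

Put $R=2D_1$. At $z=1/R$ and large $q$ we have $x\ge1/(2R)$, so all terms of (1.1) are positive. Keep only those $A$ that are unions of the sets $E(U)$ in the hypothesis. Each such $U$ contributes a factor $\tau x^{|E(U)|}$. With $c_1=(2R)^{-\kappa m_0}$, this gives

$$Z(1/R)\ge q^n(1+c_1\tau)^{c_0n}. \tag{2.14}$$

Suppose first that $\lambda<\kappa$, so that $\tau\ge q^{1/\kappa}$. The product formula gives $Z(1/R)\le q^{n+1}2^{|E|}$. For large $q$, this is compatible with (2.14) only if $\ln q\ge n$. In that case (2.2) holds trivially, provided $C\ge c$.

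Now suppose that $\lambda\ge\kappa$. Every cell has at least $\kappa$ boundary edges, so $|\hat f(S)|\le2^{|S|}q^{2|S|/\kappa-1}$ for each contour. Factorization of $\hat f$ over blocks and (2.3) give, at $z=R$,

$$W\le\prod_S\big(1+q^{-1}D_1^{-|S|}\big)\le \mathrm e^{|E|/q},\qquad\text{so}\qquad Z(R)\le q^{n+1}R^{|E|}\,\mathrm e^{|E|/q}.$$

The function $\ln|R-z|-\ln|1-Rz|$ vanishes on $|z|=1$ and is smooth on the annulus $|\ln|z||\le1/2$. Summing it over the zeros, we find

$$-C\Delta|E|\le\ln\frac{Z(R)}{R^{|E|}Z(1/R)}\le\ln q+\frac{|E|}q-c_0n\ln(1+c_1\tau).$$

This proves (2.2). ∎

## III. PARTITION FUNCTION ZEROS FOR FINITE LATTICE SECTIONS

### A. General structure

By a *lattice* $\Lambda$ we mean a connected, simple, $\kappa$-regular graph on which $\mathbb Z^d$, $d\ge2$, acts freely by automorphisms with finitely many orbits. We take $\kappa\ge3$. Let $\lambda_\Lambda$ be the minimum of $|\partial U|$ over finite sets with $|U|\ge2$. Let $\Lambda_L$ be the periodic section with sides $L_1,\dots,L_d$, where the ratios of the sides are bounded and $L=\min L_k$ is large.

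**Theorem 3.** *(i) If $\lambda_\Lambda>\kappa$, then* (2.1) *holds on $\Lambda_L$, with $\lambda=\lambda_\Lambda$, for all $q\ge q_0$ and $L\ge L_0$. For each such $q$ and all sufficiently large $L$, some zero has $|\ln|z||\ge c\,q^{1-\lambda/\kappa}$. The constants depend only on $\Lambda$ and the bound on the ratios.*

*(ii) Consider any limit in which $q,L\to\infty$ and $(\ln q)/n\to0$. All the zeros approach $|x|=1$ if and only if $\lambda_\Lambda>\kappa$.*

*Proof.* We check the hypotheses of Theorems 1 and 2.

By the isoperimetric inequality on a torus of dimension at least two, a cut with at most $2\kappa-2$ edges has a side of size bounded independently of $L$. A minimizing side is connected, so it lifts to $\Lambda$. Hence $\lambda(\Lambda_L)=\lambda_\Lambda$ for large $L$. Translates of a minimizing set supply the disjoint sets in Theorem 2.

For (P) we adapt the cycle-space argument of [14]. The cycles of $\Lambda$, taken modulo 2, form a submodule of a finitely generated module over the Noetherian ring $\mathbb Z_2[\mathbb Z^d]$. They are therefore generated by the translates of finitely many cycles. Call the projections of these translates *elementary*. The cycle space of $\Lambda_L$ is generated by the elementary cycles and $d$ winding loops $\gamma_k$, where $\gamma_k$ repeats a fixed path $L_k$ times.

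Call two edges *close* if they lie on a common elementary cycle. Each edge is close to boundedly many others. Split a minimal cut with $m$ edges into its $j$ connected classes under closeness. Each class meets every elementary cycle an even number of times. Assign to each class the vector in $\mathbb Z_2^d$ formed by the parities of its intersections with the $\gamma_k$.

A union of classes whose vectors sum to zero meets all cycles evenly, and so is a cut. Minimality thus implies $j\le d+1$. It also implies that, if $j\ge2$, each class has a nonzero vector. Such a class meets some $\gamma_k$ and all its translates in a second direction, because these differ from $\gamma_k$ by sums of elementary cycles. Each edge lies on boundedly many of these translates, so $m\ge cL$.

A class of size $m'$ through a given edge can be chosen in at most $C^{m'}$ ways. When $j\ge2$, starting edges for the other classes can be chosen in at most $|E|^d\le C^m$ ways. This proves (P) with $D$ independent of $L$.

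Both parts now follow from (2.1) and (2.2), since $q\tau\to\infty$ as $q\to\infty$. ∎

### B. Square, triangular, honeycomb, kagomé and other transitive lattices

For vertex-transitive $\Lambda$, the value of $\lambda_\Lambda$ follows from the classical method of atoms [15], which we recall.

Suppose $\lambda_\Lambda<2\kappa-2$, and let $U$ be a smallest minimizing set. Then $|U|\ge3$. Let $U'\ne U$ be an image of $U$ under an automorphism. We have

$$|\partial(U\cap U')|+|\partial(U\cup U')|\le2\lambda_\Lambda,\qquad |\partial(U\setminus U')|+|\partial(U'\setminus U)|\le2\lambda_\Lambda .$$

If $|U\cap U'|\ge2$, the first inequality yields a smaller minimizing set. If $|U\cap U'|=1$, the second does. So distinct images are disjoint, and every vertex of $U$ has the same number $s$ of neighbors outside $U$, with $1\le s\le\kappa-1$. The inequality $\lambda_\Lambda=s|U|\ge s(\kappa+1-s)$ then forces $s=1$. Thus $\lambda_\Lambda=|U|\ge\kappa$, with equality exactly when $U$ is a clique.

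**Corollary 1.** *On a vertex-transitive lattice, the circle law of Theorem 3(ii) holds if and only if the lattice contains no clique on $\kappa$ vertices.*

The same argument shows that $\lambda_\Lambda=2\kappa-2$ unless some finite set induces a $(\kappa-1)$-regular subgraph on at most $2\kappa-3$ vertices. For $\kappa=3$ or $4$, that subgraph must be a clique. On a Bravais lattice, an extreme point of a finite set has at most $\kappa/2$ neighbors in the set. On an Archimedean lattice it has at most three. Hence $\lambda_\Lambda=2\kappa-2$ in all the following cases.

| Lattice | $\kappa$ | Exact order of the width in $\mathrm{Re}\,K$ |
|---|---|---|
| honeycomb, $(4\cdot8^2)$, $(4\cdot6\cdot12)$ | 3 | $q^{-1/3}$ |
| square, kagomé, $(3\cdot4\cdot6\cdot4)$ | 4 | $q^{-1/2}$ |
| $(3^4\cdot6)$, $(3^3\cdot4^2)$, $(3^2\cdot4\cdot3\cdot4)$ | 5 | $q^{-3/5}$ |
| triangular | 6 | $q^{-2/3}$ |
| $d$-dimensional Cartesian | $2d$ | $q^{-1+1/d}$ |

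The width is measured from the line $\mathrm{Re}\,K=(2/\kappa)\ln q$, in the thermodynamic limit at fixed $q$.

In the $x$ plane, (2.1) is an annulus around the circle with center $-q^{-2/\kappa}$ and radius $q^{-1/|E|}$. For the entries with $\kappa>4$, its width is much smaller than the displacement of the center. This proves the shifted circle proposed in [5], for every zero and uniformly in the size.

### C. The $(3\cdot12^2)$ lattice

This lattice is obtained from the honeycomb lattice by replacing each vertex with a triangle. It has $\lambda_\Lambda=\kappa=3$, so the circle law fails, even under the conditions (1.3).

**Theorem 4.** *On this lattice, if $q,L\to\infty$ and $(\ln q)/n\to0$, the normalized distribution of the zeros converges to a measure whose support is the lemniscate*

$$|1+x^3|^2=|x|^9. \tag{3.1}$$

*Proof.* Let $N=n/3$ be the number of triangles. Call the edges between triangles *outer*. For a cluster $Q$ of $A$, let $b(Q)$ be the number of half-edges at its vertices that are not in $A$. Then

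$$Z/q^n=\sum_Ax^{|A|}\prod_Qt^{\,b(Q)-3}.$$

A nonempty cut with at most three edges surrounds a vertex or a triangle. Indeed, if it splits no triangle, it is a cut of the honeycomb section, for which $\lambda=4$. If it splits a triangle, moving one vertex across gives a honeycomb cut with at most two edges, which must be empty.

Consequently, with the exception of at most one cluster covering all but at most three vertices, every cluster has $b\ge3$. Apart from that exception, every cluster containing an outer edge has $b\ge4$, and so $b-3\ge b/4$.

Call a triangle *empty* if none of its outer edges is in $A$, *full* if all six edges at it are in $A$, and *defective* otherwise. Assign half of each outer edge to each of its triangles. Summing over the inner edges of an empty triangle gives $1+3tx+3t^2x^2+x^3$. A full triangle contributes modulus $|x|^{9/2}$.

Each defective triangle adds at least one to $b(Q)$ for a cluster containing an outer edge. With $j$ defective triangles, the remaining powers of $t$ are therefore at most $q\,t^{j/4}$. The defective triangles and the states of their edges determine the types of all other triangles, except that there are two possibilities when $j=0$. Hence

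$$\frac{|Z|}{q^n}\le2q\Big[\max\big(|1+3tx+3t^2x^2+x^3|,\ |x|^{9/2}\big)+64\,t^{1/4}\max(1,|x|)^{9/2}\Big]^N. \tag{3.2}$$

The functions $u_N=N^{-1}\ln|Z/q^n|$ are subharmonic, and $u_N(0)=0$. At infinity, $u_N-\frac92\ln|x|$ takes the value $(\ln q)/N$, which tends to zero. Apply the compactness theorem for subharmonic functions [16] in the variables $x$ and $1/x$. Every subsequence then has a further subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function $u$. By (3.2),

$$u\le u^*:=\max\big(\ln|1+x^3|,\ \tfrac92\ln|x|\big).$$

Moreover $u(0)\ge0$, and $u-\frac92\ln|x|\ge0$ at infinity.

The region where the first term of $u^*$ dominates is connected, since by the maximum principle each of its components contains $0$. Each bounded component of the other region would contain a root of $1+x^3$. The rays from these roots to infinity stay in that region, so it too is connected.

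The maximum principle now gives $u=u^*$ in both regions. Taking Laplacians proves the theorem. ∎

The curve (3.1) crosses the real axis near $x=1.29$ and $x=-0.83$. For the real critical curve of this lattice, see [17].

### D. Other boundary conditions

With free boundaries, individual zeros can lie far from the circle [5]. Almost all of them, however, remain close to it.

**Corollary 2.** *Let $G$ and $q$ be as in Theorem 1. Let $G'$ be a connected subgraph with $m=|E|-\ell\ge|E|/2$ edges, and put*

$$\eta=\tau+q^{-2/\kappa}+\frac{(\ell+1)\ln q}{n}.$$

*The zeros of the partition function of $G'$ satisfy $\frac1m\sum_j|\ln|x_j||\le C\eta$. The fraction of them in any sector of angle $\theta$ differs from $\theta/2\pi$ by at most $C\sqrt\eta$.*

*Proof.* Let $P(x)=\sum_j b_jx^j$ be the partition function of $G'$, normalized so that $b_0=1$. Then $b_j\ge0$ and $b_m\ge q^{1-2\ell/\kappa}$.

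Also, $P(1)$ is at most the value of $Z/q^n$ for $G$ at $x=1$. This in turn is at most its value at $z=\mathrm e^{\epsilon+t^2}$. By (2.13),

$$\ln\big[P(1)/\sqrt{b_0b_m}\,\big]\le C\eta m .$$

Jensen's formula bounds $\sum_j|\ln|x_j||$ by twice this logarithm. The Erdős–Turán inequality bounds the excess or deficit of zeros in a sector by $16\sqrt m$ times the square root of this logarithm [18]. ∎

Taking $G=\Lambda_L$, this covers periodic, cyclic, cylindrical and free sections. For all of them $\ell/n\to0$ in the thermodynamic limit.

## IV. SUMMARY

We have proved that all Potts zeros on periodic lattice sections with $\lambda>\kappa$ lie within $O(q^{1-\lambda/\kappa})$ of an explicit circle, once $q$ exceeds a threshold independent of the size. The exponent is optimal on every such lattice. The condition $\lambda>\kappa$ is also necessary for the circle law, and the $(3\cdot12^2)$ lattice gives a counterexample to the unrestricted law, with the explicit limiting curve (3.1).

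We have not optimized $q_0$, and the proof requires it to be very large. We also do not determine the limiting curve inside the annulus at fixed $q$.

## APPENDIX: QUASI-1D STRIPS AND THE PEIERLS CONDITION

Condition (P) cannot be dropped from Theorem 1(ii). Fix $q\ge2$ and $R\ge1$, and suppose that $Z\ne0$ whenever all $|v_e|\ge R$, including infinite values in the normalization $Z/v^E$. Put $y_e=1/v_e$ and single out one edge $e$:

$$\frac{Z}{q\,v^E}=\sum_Bf(B)\,y^B=W_0+y_eW_1 .$$

This polynomial has no zeros on the polydisc of radius $1/R$. Hence $W_1/W_0$ is holomorphic there, with modulus at most $R$.

Let $\Pi\ni e$ be a minimal cut with $m\ge2$ edges. Setting the variables outside $\Pi$ to zero leaves $\prod_{e'\in\Pi}(1+y_{e'})+(q-1)y^\Pi$. The coefficient of $y^{\Pi\setminus e}$ in $W_1/W_0$ is therefore $q-1$. By Parseval's identity there are at most $R^{2m}$ such cuts, so (P) holds with $D=R^2$.

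For example, the cyclic ladder of large length $L$ has $\kappa=3$ and $\lambda=4$. Each longitudinal edge lies in at least $L-1$ minimal cuts with four edges. These strips therefore have no zero-free region of the form in Theorem 1(ii) that is uniform in $L$.
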